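\documentclass[10pt, reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}

\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[A vector field proof of decay for CCM]{A vector field proof of decay and scattering\\ for continuum Calogero--Moser models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Killip, Laurens, Murphy, and Vi\c{s}an on $L^1\to L^\infty$ decay and quantitative scattering for continuum Calogero--Moser models with small mass. The explicit formula and all resolvent estimates are replaced by one elementary Sobolev inequality. The argument covers all data with $L^2$ norm at most one and gives explicit constants.
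\end{abstract}

\maketitle

\section{Introduction}

This note concerns the long-time behavior of the continuum Calogero--Moser models
\begin{equation}\label{CCM}\tag{CCM}
i\tfrac{d}{dt}q=-q''+2i\sigma\, q\,C_+\big(|q|^2\big)',
\end{equation}
which are focusing for $\sigma=1$ and defocusing for $\sigma=-1$. Here $C_+$ is the Fourier multiplier with symbol $1_{[0,\infty)}$, and $q(t)$ takes values in the Hardy space $L^2_+(\R):=C_+L^2(\R)$. The defocusing model arose in the study of internal waves \cite{Pelinovsky}, and the focusing one as a continuum limit of the Calogero--Moser particle system \cite{ABW}.

Both equations are mass-critical and completely integrable \cite{GL,KLV}. We use the Lax pair in the form given in \cite{KLV}:
\begin{equation}\label{LP}
L_q=-i\partial-\sigma qC_+\bar q \qtq{and} P_q=i\partial^2+2\sigma q\partial C_+\bar q.
\end{equation}
In this notation, \eqref{CCM} reads $\frac{d}{dt}q=P_qq$.

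The solutions we study are those provided by the following theorem. Its first part is due to G\'erard and Lenzmann (see \cite[\S1]{KLV} for the defocusing case), and its second part to Killip, Laurens, and Vi\c{s}an.

\begin{theorem}[Global well-posedness, \cite{GL,KLV}]\label{T:GWP}
Let $\sigma=\pm1$ and $B=\{q_0\in L^2_+(\R):\|q_0\|_{L^2}^2<2\pi\}$. Each $q_0\in B\cap H^\infty$ is the initial data of a unique solution $q\in C(\R;H^\infty\cap L^2_+)$ to \eqref{CCM}. For every $T>0$, the map $q_0\mapsto q$ extends continuously to a map from $B$ into $C([-T,T];L^2_+)$.
\end{theorem}

Several scattering results are known. Chen \cite{Chen} treated all $L^2_+$ data in the defocusing case, and Hadama \cite{Hadama} treated small $L^2$ data for both signs. In the focusing case, scattering for data in $H^1$ with $xq_0\in L^2$ and a mass restriction is part of the soliton resolution theorem of Kim and Kwon \cite{KK}. Pointwise decay for $L^1$ data, together with a rate of scattering, was obtained by Killip, Laurens, Murphy, and Vi\c{s}an \cite[Theorem~1.5]{KLMV}. Our purpose is to give a simpler proof of their theorem, in the following form.

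\begin{theorem}[Pointwise decay and scattering]\label{T}
Let $\sigma=\pm1$, let $q_0\in L^2_+(\R)$ satisfy $\|q_0\|_{L^2}\le1$, and let $q(t)$ be the solution to \eqref{CCM} with $q(0)=q_0$.
\begin{itemize}
\item[(i)] If $q_0\in L^1(\R)$, then for every $t\neq0$,
\begin{equation}\label{decay}
\|q(t)\|_{L^\infty}\le|t|^{-\frac12}\|q_0\|_{L^1}.
\end{equation}
\item[(ii)] If $xq_0\in L^2(\R)$, then \eqref{decay} holds and there exist $q^\pm\in L^2_+(\R)$ such that
\begin{equation}\label{rate}
\|q(t)-e^{it\Delta}q^\pm\|_{L^2}\le 6\,|t|^{-1}\|q_0\|_{L^2}\|xq_0\|_{L^2}^2\qtq{for}\pm t>0.
\end{equation}
\end{itemize}
\end{theorem}

In \cite{KLMV}, the mass is assumed to lie below an unspecified threshold and the constants are implicit. Part (i) is deduced there from the explicit solution formula of \cite{KLV}. This requires the resolvent of a non-selfadjoint operator on $L^2_+$, an $L^1\to L^\infty$ bound for its free counterpart, and a Born series. Part (ii) is then proved by combining (i) with the Dollard factorization and with a Galilean operator, a Hardy space version of $x-2tL_{q(t)}$, that maps solutions of $\frac{d}{dt}\psi=P_{q(t)}\psi$ to solutions.

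We keep this operator from \cite{KLMV} and show that it suffices for both parts. Integrating a pointwise identity gives a Klainerman--Sobolev inequality for it, which implies
\[
|t-s|\,\|\psi(t)\|_{L^\infty}^2\le\|\psi(s)\|_{L^2}\|(x-a)\psi(s)\|_{L^2}\qquad\text{for all }a,s,t\in\R
\]
for every Schwartz solution $\psi$ of the \emph{linear} equation $\frac{d}{dt}\psi=P_{q(t)}\psi$. The right-hand side stays bounded as $\psi(s)$ concentrates to a Dirac mass at $a$. Since $\langle\psi(t),q(t)\rangle$ is conserved, this proves (i). To allow such test functions, we let the operators \eqref{LP} act on all of $L^2(\R)$ rather than on $L^2_+(\R)$. The same pointwise identity, with $\psi=q$, shows that the nonlinearity is $O(t^{-2})$ in $L^2$, which proves (ii).

The only result on \eqref{CCM} that we quote is Theorem~\ref{T:GWP}. Its second part, whose proof in \cite{KLV} does use the explicit formula, serves only to define rough solutions as limits of smooth ones.

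The method has several precedents. Decay via commuting vector fields goes back to Klainerman \cite{Klainerman}. For the free Schr\"odinger equation, Wong \cite{Wong} proved the case $q=0$ of Proposition~\ref{P:KS} below and recovered the $L^1\to L^\infty$ estimate from it by translation and superposition; our duality step is a variant of his argument. Ifrim and Tataru \cite{IT} used a conserved nonlinear vector field to prove long-time decay for the Benjamin--Ono equation. The extra decay of $(|q|^2)'$ is the null gauge structure of Tsutsumi \cite{Tsutsumi}. What is new here is the observation that the Sobolev inequality absorbs the nonlocal term in $L_q$ at the cost of the mass alone, so that Wong's argument applies to the flow generated by $P_{q(t)}$.

Section~\ref{S:2} constructs this flow and proves the Sobolev inequality. Theorem~\ref{T} is proved in Section~\ref{S:3}.

\section{Notation and preliminaries}\label{S:2}

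We write $\Sch$ for the Schwartz space on $\R$, $H^\infty=\bigcap_kH^k(\R)$, and $\langle f,g\rangle=\int\bar fg\,dx$. Inside an operator, a function stands for multiplication by that function. Thus $qC_+\bar q$ is the map $f\mapsto qC_+(\bar qf)$.

The product of a Schwartz function and an $H^\infty$ function is Schwartz. Hence, for $q\in\Sch$, both $L_q$ and $P_q$ map $\Sch$ to itself. Moreover, $P_q$ is antisymmetric.

By a \emph{regular solution} we mean a solution to \eqref{CCM} with initial data $q_0\in\Sch\cap L^2_+$ satisfying $\|q_0\|_{L^2}\le1$. For such a solution we set
\[
V(t):=C_+\big(|q(t)|^2\big)',\qtq{so that}\tfrac{d}{dt}q=iq''+2\sigma Vq,
\]
and we consider the linear equation
\begin{equation}\label{lin}
\tfrac{d}{dt}\psi=P_{q(t)}\psi .
\end{equation}

Our first two lemmas are whole-line versions of \cite[Proposition~2.3 and Lemma~4.6]{KLV} and of the Lax equation. For the validity of the latter outside the Hardy space, see also \cite{KKK,SZ}. We include the proofs; the first is the usual energy method, as in \cite{KLV}.

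\begin{lemma}\label{L:flow}
Every regular solution $q$ belongs to $C^1(\R;\Sch)$. For any $s\in\R$ and $\phi\in\Sch$, equation \eqref{lin} has a solution $\psi\in C^1(\R;\Sch)$ with $\psi(s)=\phi$.
\end{lemma}

\begin{proof}
By Theorem~\ref{T:GWP}, $V\in C(\R;H^\infty)$. So $e^{it\Delta}$ and multiplication by $V(t)$ are strongly continuous families of bounded operators on each space
\[
\Sigma^k=\{f: x^j\partial^lf\in L^2\text{ for } j+l\le k\}.
\]
Picard iteration for $\frac{d}{dt}u=iu''+2\sigma Vu$ in $\Sigma^k$, together with uniqueness in $L^2$, gives $q\in C(\R;\Sigma^k)$ for all $k$. Thus $q\in C(\R;\Sch)$, and the equation gives $q\in C^1(\R;\Sch)$.

Next, replace $\partial C_+$ in \eqref{lin} by the bounded antisymmetric multiplier $A_n$ with symbol $i\xi1_{[0,n]}(\xi)$. Picard iteration yields a solution $\psi_n\in C^1(\R;H^\infty)$ with $\psi_n(s)=\phi$. Fix a bounded time interval containing $s$. As $\|A_nf\|_{L^2}\le\|f'\|_{L^2}$, the Leibniz rule shows that $[\partial^k,qA_n\bar q]$ is bounded from $H^k$ to $L^2$, uniformly in $n$. By antisymmetry and Gronwall's inequality, $\psi_n$ is therefore bounded in every $H^k$, uniformly in $n$. For $m>n$, antisymmetry also gives
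\[
\|\psi_m(t)-\psi_n(t)\|_{L^2}\le2\,\Big|\int_s^t\|q(A_m-A_n)(\bar q\psi_n)\|_{L^2}\,dr\Big|\lesssim n^{-1},
\]
because $\|(A_m-A_n)f\|_{L^2}\le n^{-1}\|f''\|_{L^2}$. By interpolation, $\psi_n$ converges in every $H^k$, locally uniformly in time, to a solution $\psi$ of \eqref{lin}. Finally, $\frac{d}{dt}\psi-i\psi''=2\sigma q\,C_+(\bar q\psi)'$ lies in $C(\R;\Sch)$, so Duhamel's formula gives $\psi\in C^1(\R;\Sch)$.
\end{proof}

From now on, solutions of \eqref{lin} are understood to lie in $C^1(\R;\Sch)$. As $P_{q(t)}$ is antisymmetric, \emph{the inner product of any two solutions of \eqref{lin} is independent of time}. Note that $q$ itself is such a solution; in particular, $\|q(t)\|_{L^2}=\|q_0\|_{L^2}\le1$.

\begin{lemma}\label{L:comm}
If $q$ is a regular solution, then as operators on $\Sch$,
\begin{equation}\label{comm}
[x,P_q]=2L_q\qtq{and}\tfrac{d}{dt}L_q=[P_q,L_q].
\end{equation}
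\end{lemma}

\begin{proof}
Differentiating the symbols gives $[x,i\partial^2]=-2i\partial$ and $[x,\partial C_+]=-C_+$. This proves the first identity.

For the second, let $K=qC_+\bar q$ and $N=q\partial C_+\bar q$. From $[\partial^2,q]=q''+2q'\partial$ and $[\partial^2,\bar q]=2\partial\bar q'-\bar q''$, we get
\[
[\partial^2,K]=q''C_+\bar q-qC_+\bar q''+2[\partial,N].
\]
Multiplication by $V$ preserves $L^2_+$, so $C_+VC_+=VC_+$ and, taking adjoints, $C_+\bar VC_+=C_+\bar V$. As $(|q|^2)'=V+\bar V$, it follows that
\[
[N,K]=qC_+\big(|q|^2\big)'C_+\bar q=VqC_+\bar q+qC_+\bar V\bar q,
\]
where $(|q|^2)'$ acts by multiplication. Therefore
\begin{align*}
[P_q,L_q]&=-i\sigma[\partial^2,K]+2i\sigma[\partial,N]-2[N,K]\\
&=-\sigma(iq''+2\sigma Vq)C_+\bar q-\sigma qC_+\overline{(iq''+2\sigma Vq)}=\tfrac{d}{dt}L_q.\qedhere
\end{align*}
\end{proof}

The next inequality is the only place where smallness of the mass matters in an essential way. It makes no reference to the dynamics.

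\begin{proposition}[Klainerman--Sobolev inequality]\label{P:KS}
Let $q,u\in\Sch$ with $\|q\|_{L^2}\le1$, let $a,\tau\in\R$, and set $J=x-a-2\tau L_q$ and $w=\bar qu$. Then
\begin{equation}\label{id}
\tau\big(|u|^2\big)'=\Im(\bar u\,Ju)-2\sigma\tau\Im(\bar w\,C_+w)
\end{equation}
and
\begin{equation}\label{KS}
|\tau|\,\|u\|_{L^\infty}^2\le\|u\|_{L^2}\|Ju\|_{L^2}.
\end{equation}
\end{proposition}

\begin{proof}
We have $Ju=(x-a)u+2i\tau u'+2\sigma\tau qC_+w$. Multiplying by $\bar u$ and taking imaginary parts gives \eqref{id}.

Write $w_+=C_+w$ and $w_-=w-w_+$. Then
\[
2|\Im(\bar w\,w_+)|=2|\Im(\bar w_-w_+)|\le|w_-|^2+|w_+|^2,
\]
and the integral of the right-hand side is $\|w\|_{L^2}^2\le\|q\|_{L^2}^2\|u\|_{L^\infty}^2$. Thus \eqref{id} yields
\begin{equation}\label{absorb}
2|\tau|\,\|u\|_{L^\infty}^2\le|\tau|\int_\R\big|\big(|u|^2\big)'\big|\,dx\le\|u\|_{L^2}\|Ju\|_{L^2}+|\tau|\,\|q\|_{L^2}^2\|u\|_{L^\infty}^2 .
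\end{equation}
As $\|q\|_{L^2}\le1$, this implies \eqref{KS}.
\end{proof}

\begin{proposition}\label{P:lin}
Let $q$ be a regular solution and let $\psi$ solve \eqref{lin}. Fix $a,s\in\R$ and set $J(t)=x-a-2(t-s)L_{q(t)}$. Then for all $t\in\R$,
\begin{align}
\|J(t)\psi(t)\|_{L^2}&=\|(x-a)\psi(s)\|_{L^2},\label{cons}\\
|t-s|\,\|\psi(t)\|_{L^\infty}^2&\le\|\psi(s)\|_{L^2}\|(x-a)\psi(s)\|_{L^2}.\label{lindecay}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{comm},
\[
\tfrac{d}{dt}J=-2L_q-2(t-s)[P_q,L_q]=[P_q,J].
\]
So $J\psi$ also solves \eqref{lin}, and the $L^2$ norms of both $\psi$ and $J\psi$ are conserved. This gives \eqref{cons}, and \eqref{lindecay} then follows from \eqref{KS} with $\tau=t-s$.
\end{proof}

\section{Dispersive decay and scattering}\label{S:3}

We prove each estimate for regular solutions and then pass to the limit, using the following approximation. Let
\[
\phi_\eps(x)=\eps^{-1}e^{-\pi x^2/\eps^2},\qtq{so that}\int\phi_\eps\,dx=1\qtq{and}\|\phi_\eps\|_{L^2}\|x\phi_\eps\|_{L^2}=(8\pi)^{-\frac12}<1 .
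\]
Fix $\chi\in\Sch$ with $\chi(0)=1$ whose Fourier transform is nonnegative and supported in $[0,1]$; then $|\chi|\le1$. For $q_0$ as in Theorem~\ref{T}, the functions
\[
q_0^\eps(x)=\chi(\eps x)\,(\phi_\eps*q_0)(x)
\]
belong to $\Sch\cap L^2_+$ and converge to $q_0$ in $L^2$ as $\eps\to0$. By Young's inequality,
\begin{equation}\label{approx}
\|q_0^\eps\|_{L^p}\le\|q_0\|_{L^p}\ \ (p=1,2)\qtq{and}\|xq_0^\eps\|_{L^2}\le\|xq_0\|_{L^2}+\eps\|q_0\|_{L^2}.
\end{equation}
The corresponding solutions $q^\eps$ are regular, and Theorem~\ref{T:GWP} shows that $q^\eps(t)\to q(t)$ in $L^2$ for each $t\in\R$.

\begin{proof}[Proof of Theorem~\ref{T}(i)]
Suppose first that $q$ is regular. Fix $s\ne0$, $a\in\R$, and $\delta>0$, and let $\psi$ solve \eqref{lin} with $\psi(s)=\phi_\delta(\cdot-a)$. Taking $t=0$ in \eqref{lindecay}, we find $\|\psi(0)\|_{L^\infty}\le|s|^{-1/2}$. Since $\psi$ and $q$ both solve \eqref{lin},
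\[
\big|\langle\phi_\delta(\cdot-a),q(s)\rangle\big|=\big|\langle\psi(0),q_0\rangle\big|\le|s|^{-\frac12}\|q_0\|_{L^1}.
\]
Sending $\delta\to0$ gives $|q(s,a)|\le|s|^{-1/2}\|q_0\|_{L^1}$, which is \eqref{decay}.

In general, this bound and \eqref{approx} give $\|q^\eps(t)\|_{L^\infty}\le|t|^{-1/2}\|q_0\|_{L^1}$. For each $t\neq0$, some sequence $q^{\eps_n}(t)$ converges to $q(t)$ almost everywhere, so \eqref{decay} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T}(ii)]
By Cauchy--Schwarz, $q_0\in L^1$, so \eqref{decay} holds by part (i).

Suppose first that $q$ is regular. Proposition~\ref{P:lin} with $\psi=q$ and $a=s=0$ gives
\[
\|J(t)q(t)\|_{L^2}=\|xq_0\|_{L^2}\qtq{and}|t|\,\|q(t)\|_{L^\infty}^2\le\|q_0\|_{L^2}\|xq_0\|_{L^2}.
\]
Taking $L^2$ norms in \eqref{id} with $u=q(t)$ and $\tau=t$, we deduce
\[
|t|\,\big\|\big(|q|^2\big)'\big\|_{L^2}\le\|q\|_{L^\infty}\|Jq\|_{L^2}+2|t|\,\|q\|_{L^\infty}^3\|q\|_{L^2}\le3\|q\|_{L^\infty}\|xq_0\|_{L^2}.
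\]
Hence, by \eqref{CCM},
\[
\big\|\tfrac{d}{dt}\,e^{-it\Delta}q(t)\big\|_{L^2}\le2\|q\|_{L^\infty}\big\|\big(|q|^2\big)'\big\|_{L^2}\le6\,t^{-2}\|q_0\|_{L^2}\|xq_0\|_{L^2}^2 .
\]
Integrating, we obtain
\begin{equation}\label{cauchy}
\big\|e^{-it\Delta}q(t)-e^{-iT\Delta}q(T)\big\|_{L^2}\le6\,\big|\tfrac1t-\tfrac1T\big|\,\|q_0\|_{L^2}\|xq_0\|_{L^2}^2\qtq{whenever}tT>0.
\end{equation}

For general $q_0$, we apply \eqref{cauchy} to $q^\eps$ and send $\eps\to0$. In view of \eqref{approx}, this shows that \eqref{cauchy} holds for $q$ as well. Thus $e^{-iT\Delta}q(T)$ has limits $q^\pm$ in $L^2_+(\R)$ as $T\to\pm\infty$, and taking these limits in \eqref{cauchy} yields \eqref{rate}.
\end{proof}

\begin{remark}
The term absorbed in \eqref{absorb} can be absorbed whenever $M:=\|q_0\|_{L^2}^2<2$. So the same proof gives Theorem~\ref{T} for all such data, with constants depending on $M$. If the Gaussian test function is replaced by smooth truncations of $\phi(x)=\frac1{\pi(1+x^2)}$, for which $\|\phi\|_{L^2}\|x\phi\|_{L^2}=\frac1{2\pi}$, then part (i) becomes
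\[
\|q(t)\|_{L^\infty}\le\big[2\pi(2-M)|t|\big]^{-\frac12}\|q_0\|_{L^1}.
\]
As $M\to0$, this recovers the constant $(4\pi|t|)^{-1/2}$ of the free Schr\"odinger kernel. We make no claim for $M\ge2$.
\end{remark}

\end{document}
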